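\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\title{A short proof of the wavelet-based profile decomposition\\
for critical embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahouri, Cohen and Koch showed that a critical embedding $X\subset Y$ admits a
profile decomposition as soon as wavelet expansions in $X$ and $Y$ have two
general properties. We give a one-page proof of their theorem. The expansion of
each term of the sequence is cut into disjoint pieces, and each piece, once
rescaled, forms a Cauchy sequence in $Y$. The profiles are the limits of these
sequences. No inductive construction is involved, and no series has to be summed
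in $X$. We also obtain short proofs of the stability estimates in Besov and
Triebel-Lizorkin spaces.
\end{abstract}

\section{Introduction}

For $1<p<q<\infty$ and $s=d/p-d/q$, the two norms in the Sobolev embedding
\[
\dot H^{s,p}(\R^d)\subset L^q(\R^d)
\]
are preserved by the same translations and normalized dilations, so the
embedding is not compact. A profile decomposition says that this is the only
obstruction. Along a subsequence, a bounded sequence is a superposition of fixed
functions, translated and dilated away from one another, plus a term which is
small in $L^q$. After the work of Struwe \cite{St} and Brezis and Coron
\cite{BC} on elliptic problems, such results were proved for arbitrary bounded
sequences by Solimini \cite{So}, G\'erard \cite{Ge} and Jaffard \cite{Ja}.
Jaffard's wavelet method was developed by Koch \cite{Ko}, and then by Bahouri,
Cohen and Koch \cite{BCK}, whose theorem applies to a general critical embedding
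\[
X\subset Y .
\]
Their scheme has been adapted to anisotropic spaces \cite{BG} and to stratified
groups \cite{Wo}. There are also abstract approaches without wavelets. These
identify the profiles as weak limits or $\Delta$-limits, but they ask $X$ to be
uniformly convex \cite{ST} or at least reflexive \cite{Ok}. They do not contain
the theorem of \cite{BCK}, which allows for instance $X=\dot B^s_{1,1}$.

The proof in \cite{BCK} passes to the limit in each wavelet coefficient, and
then rebuilds functions from these limits. An inductive algorithm, with an
extraction at each iteration, produces approximate profiles. These are moved to
a fixed wavelet grid in order to prove that they converge in $X$. The result is
finally compared with the original sequence through a remainder made of four
terms.

Here we cut the functions of the sequence themselves into disjoint pieces, and we
take limits in the \emph{larger} space $Y$. The estimate which makes the
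remainder small then also shows that the rescaled pieces converge. The algorithm
and the change of grid are not needed, and the remainder is, up to $o(1)$, a part
of the original expansion. Convergence in $X$ is avoided altogether. It is the
delicate point of the earlier argument, and it is false in some cases that our
proof covers (see \S 3).

The ranking of the coefficients, the alternative between constant and divergent
relative positions, and the bound on the tails by unconditionality come from
\cite{Ja,Ko,BCK}. Grouping the large entries of a sequence by an equivalence
relation is a known device for translations on a lattice: see Tao's nonstandard
treatment of concentration compactness \cite{Tao} and the compactness theorem of
Bates and Chatterjee \cite{BaCh}.

\subsection{Wavelet expansions}

Fix $r\in\R$. For $g=(j,y)\in\Z\times\R^d$, let
\[
T_gf:=2^{rj}f(2^j\cdot-y).
\]
Then $T_gT_{g'}=T_{gg'}$ for the group law $(j,y)(j',y'):=(j+j',2^{j'}y+y')$.
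Throughout, $X\subset Y$ is a continuous embedding of Banach spaces of functions
or distributions on $\R^d$ with the \emph{same scaling}, which means that every
$T_g$ is an isometry of both spaces.\footnote{This is the setting of \cite{BCK},
where translation invariance is used tacitly; see also \cite[\S 2.2]{Ti}. Our
sign for $r$ is the one used in \cite{BCK} to normalize the wavelets.}

Wavelets are indexed by the subset $\nabla:=\Z\times\Z^d$ of this group. The
\emph{relative position} of two indices $\lambda=(j,k)$ and $\lambda'=(j',k')$
is
\begin{equation}\label{relative}
\lambda^{-1}\lambda'=(a,b),\qquad a=j'-j\in\Z,\qquad
b=k'-2^ak\in 2^{\min\{a,0\}}\Z^d .
\end{equation}
Let $W\subset X$ be the finite dimensional space spanned by the mother wavelets.
We write wavelet expansions in the form
\[
f=\sum_{\lambda\in\nabla}T_\lambda w_\lambda(f),\qquad w_\lambda(f)\in W .
\]
We call the $w_\lambda(f)$ the coefficients of $f$, and we denote by $|w|$ the
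Euclidean norm of the coordinates of $w\in W$ on the mother wavelets.

If the wavelets form an unconditional basis of both $X$ and $Y$, as is assumed in
\cite{BCK}, then the following holds. It is all that we use of this hypothesis.

\medskip\noindent
{\bf Unconditionality:} {\it The linear maps $f\mapsto w_\lambda(f)$ are
continuous on $Y$ and together determine $f$. There is a constant $D$ such that,
for all $A\subset\nabla$, the projector
\[
P_Af:=\sum_{\lambda\in A}T_\lambda w_\lambda(f),
\]
which sets to zero the coefficients outside $A$, has norm at most $D$ on $X$ and
on $Y$.}

\subsection{Main results}

To each $f\in X$ we attach sets $E_1(f)\subset E_2(f)\subset\cdots\subset\nabla$
with $\#E_M(f)=M$, and we put $Q_Mf:=P_{E_M(f)}f$. The usual choice for $E_M(f)$
is the set of indices of the $M$ largest $|w_\lambda(f)|$, but any other rule is
allowed. The two assumptions are taken from \cite{BCK}.

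\medskip\noindent
{\bf Assumption 1:} {\it The errors
$\e_M:=\sup_{\|f\|_X\leq 1}\|f-Q_Mf\|_Y$ tend to $0$ as $M\to\infty$.}

\medskip\noindent
{\bf Assumption 2:} {\it There is a constant $C_0$ with the following property.
If $(f_n)$ is bounded in $X$ and $w_\lambda(f_n)$ converges for every $\lambda$,
then the limits are the coefficients of some $f\in X$ with
$\|f\|_X\leq C_0\liminf_n\|f_n\|_X$.}

\medskip
In \cite{BCK}, Assumption 2 also requires the wavelet series of $f$ to converge
in $X$, which we do not need. Since convergence in $Y$ implies convergence of
the coefficients, and since these determine the function, Assumption 2 gives
\begin{equation}\label{fatou}
\sup_n\|f_n\|_X<\infty\ \text{ and }\ f_n\to f\text{ in }Y
\quad\Longrightarrow\quad
f\in X\ \text{ and }\ \|f\|_X\leq C_0\liminf_{n\to\infty}\|f_n\|_X .
\end{equation}

The following statement contains Theorem 1.1 of \cite{BCK}, together with the
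extension to general projectors $Q_M$ indicated there.

\begin{theorem}\label{main}
Let $X\subset Y$ have the same scaling, and suppose that unconditionality and
Assumptions 1 and 2 hold. Let $K>0$ and $\|u_n\|_X\leq K$ for all $n\geq1$. After
passing to a subsequence, one can find profiles $\phi^l\in X$ and indices
$\lambda_l(n)=(j_l(n),k_l(n))\in\nabla$, for $l\geq1$, such that for every $L$
\begin{equation}\label{decomposition}
u_n=\sum_{l=1}^LT_{\lambda_l(n)}\phi^l+r_{n,L},\qquad
\limsup_{n\to\infty}\|r_{n,L}\|_Y\leq DK\e_L .
\end{equation}
In particular $\lim_{L}\limsup_{n}\|r_{n,L}\|_Y=0$. Moreover, for $l\neq l'$ and
as $n\to\infty$,
\begin{equation}\label{ortho}
|j_{l'}(n)-j_l(n)|\to\infty\qquad\text{or}\qquad
|k_{l'}(n)-2^{j_{l'}(n)-j_l(n)}k_l(n)|\to\infty .
\end{equation}
\end{theorem}

The stability estimates of \cite{BCK} follow, with the same exponents.

\begin{theorem}\label{stability}
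Suppose in addition that $X$ is $\dot B^s_{p,a}$ or $\dot F^s_{p,a}$, with
$1\leq p<\infty$ and $1\leq a\leq\infty$, and that the wavelets characterize $X$
as recalled in \S 3. Let $\tau=\max\{p,a\}$ in the first case and $\tau=p$ in the
second. Then the profiles constructed in \S 2 satisfy
\[
\big\|(\|\phi^l\|_X)_{l\geq1}\big\|_{\ell^\tau}\leq CK,
\]
with $C$ determined by $X$ and the wavelets.
\end{theorem}

\begin{remark}
Asking the sets $E_M(f)$ to be nested is no restriction, so ties between
coefficients may be broken in any way. Indeed, list without repetition the
elements of $E_1(f)$, then those of $E_2(f)$, and so on. The first $M$ entries
contain $E_{\lfloor\sqrt M\rfloor}(f)$. They therefore form nested sets which
satisfy Assumption 1 with errors at most $D\e_{\lfloor\sqrt M\rfloor}$.
\end{remark}

\subsection{Layout}

The whole proof of Theorem \ref{main} is in \S 2. In \S 3 we recall the classical
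spaces and give two examples which explain why limits are best taken in $Y$.
Theorem \ref{stability} is proved in \S 4.

\section{Construction of the profiles and proof of Theorem \ref{main}}

Dividing by $K$, we assume that $\|u_n\|_X\leq1$. If $A$ does not meet
$E_M(u_n)$, then $P_Au_n=P_A(u_n-Q_Mu_n)$. Hence
\begin{equation}\label{tail}
\|P_Au_n\|_Y\leq D\e_M\qquad\text{whenever }A\cap E_M(u_n)=\emptyset .
\end{equation}

\medskip\noindent
{\bf Step 1: partition of the ranks.}
Define the index $\lambda(m,n)$ of rank $m$ by
$E_M(u_n)=\{\lambda(1,n),\dots,\lambda(M,n)\}$ for all $M$. Let $w_{m,n}\in W$ be
the coefficient of $u_n$ at this index, so that
$\|w_{m,n}\|_X=\|P_{\{\lambda(m,n)\}}u_n\|_X\leq D$. By one diagonal extraction,
we may assume that for all $m$ and $m'$, as $n\to\infty$,
\begin{itemize}
\item[(i)] $w_{m,n}$ converges in $W$;
\item[(ii)] each of the two components $a$, $b$ of
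$\lambda(m,n)^{-1}\lambda(m',n)$ converges or tends to infinity in modulus.
\end{itemize}
Write $m\sim m'$ if $\lambda(m,n)^{-1}\lambda(m',n)$ is constant for large $n$.
This is an equivalence relation, because inverses and products of eventually
constant sequences are eventually constant. If both components in (ii) converge,
then by \eqref{relative} first $a$ and then $b$ is eventually constant. So
$m\not\sim m'$ forces one of them to tend to infinity.

Number the classes $I_1,I_2,\dots$ in the order of their least elements, and put
$\lambda_l(n):=\lambda(\min I_l,n)$. Then \eqref{ortho} holds. If there are only
$L_0<\infty$ classes, we set $I_l:=\emptyset$ and
$\lambda_l(n):=(nl+\max_{i\leq L_0}j_i(n),\,0)$ for $l>L_0$, which preserves
\eqref{ortho}. In all cases $I_1\cup\dots\cup I_L$ contains $\{1,\dots,L\}$. The
sets $A_l(n):=\{\lambda(m,n)\,:\,m\in I_l\}$ are thus pairwise disjoint, and
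\begin{equation}\label{cover}
E_L(u_n)\subset A_1(n)\cup\dots\cup A_L(n).
\end{equation}

\medskip\noindent
{\bf Step 2: convergence of the rescaled pieces.}
Fix $l$, and consider the rescaled piece of $u_n$ and its truncation
\[
v^l_n:=T_{\lambda_l(n)}^{-1}P_{A_l(n)}u_n,\qquad
v^{l,M}_n:=\sum_{m\in I_l,\ m\leq M}T_{\lambda_l(n)^{-1}\lambda(m,n)}\,w_{m,n}.
\]
By \eqref{tail} with $A=A_l(n)\setminus E_M(u_n)$,
\begin{equation}\label{trunc}
\|v^l_n-v^{l,M}_n\|_Y\leq D\e_M\qquad\text{for all $n$ and $M$.}
\end{equation}
The finite sum $v^{l,M}_n$ converges as $n\to\infty$, since in each term the
operator is eventually constant and $w_{m,n}$ converges. Therefore
$\limsup_{n,n'\to\infty}\|v^l_n-v^l_{n'}\|_Y\leq2D\e_M$ for every $M$. By
Assumption 1, $(v^l_n)_n$ is a Cauchy sequence in $Y$. We define $\phi^l$ as its
limit. Since $\|v^l_n\|_X\leq D$, we have $\phi^l\in X$ by \eqref{fatou}.

\medskip\noindent
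{\bf Step 3: the remainder.}
With $B:=\nabla\setminus(A_1(n)\cup\dots\cup A_L(n))$, we have
\[
r_{n,L}=P_Bu_n+\sum_{l=1}^LT_{\lambda_l(n)}(v^l_n-\phi^l).
\]
The first term has $Y$ norm at most $D\e_L$, by \eqref{tail} and \eqref{cover}.
The second tends to $0$ in $Y$ as $n\to\infty$, by Step 2. This proves
\eqref{decomposition} and the theorem. \hfill$\Box$

\begin{remark}
If $\phi^l=0$ for all $l>L_0$, then $r_{n,L}=r_{n,L_0}$ for $L\geq L_0$, and
\eqref{decomposition} gives $\|r_{n,L_0}\|_Y\to0$.
\end{remark}

\section{Examples}

Let $1\leq p<\infty$, $1\leq a\leq\infty$ and $r=d/p-s$. With their
Littlewood-Paley norms, the spaces $\dot B^s_{p,a}$ and $\dot F^s_{p,a}$ have the
$T_g$ as isometries. Given $f$, put $c_j(x):=|w_{(j,k)}(f)|$ for $x$ in the cube
$2^{-j}(k+[0,1)^d)$, and
\[
Sf(x):=\big\|(2^{dj/p}c_j(x))_{j\in\Z}\big\|_{\ell^a}.
\]
For wavelets with enough smoothness, decay and vanishing moments, such as those
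of Meyer, one has
\begin{equation}\label{norms}
\|f\|_{\dot B^s_{p,a}}\sim\big\|\,|w_{(j,k)}(f)|\,\big\|_{\ell^a_j(\ell^p_k)},
\qquad
\|f\|_{\dot F^s_{p,a}}\sim\|Sf\|_{L^p},
\end{equation}
and every family of coefficients for which the right side is finite comes from
an element of the space \cite{FJW,Me}. The projectors $P_A$ are therefore
uniformly bounded, and Assumption 2 follows from Fatou's lemma. Assumption 1 is
checked for many pairs $(X,Y)$ in \cite[\S 3]{BCK}. We do not repeat this list,
and only discuss two situations in which the two proofs behave differently.

\medskip\noindent
{\bf Truncated profiles need not converge in $X$.}
Take $X=\dot F^s_{p,\infty}$ and $Y=\dot F^t_{q,b}$, with $p<q<\infty$,
$1\leq b\leq\infty$ and $d/q-t=r$, and let $Q_M$ keep the $M$ largest
coefficients. Assumption 1 follows from the classical proof of the embedding
\cite{Jw}. Indeed, with $\delta:=\sup_\lambda|w_\lambda(f)|\leq C\|f\|_X$, summing
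two geometric series gives
\[
\sum_j2^{dj/q}c_j\leq\sum_j2^{dj/q}\min\{\delta,2^{-dj/p}Sf\}
\leq C\delta^{1-p/q}(Sf)^{p/q},
\]
so that $\|f\|_Y\leq C\delta^{1-p/q}\|f\|_X^{p/q}$ for every $b$. The case $b=q$
bounds the $\ell^q$ norm of the coefficients by $C\|f\|_X$. Those of $f-Q_Mf$ are
thus at most $CM^{-1/q}\|f\|_X$, and the same inequality applied to $f-Q_Mf$
shows that $\e_M\to0$.

Theorem \ref{main} therefore applies to this pair. Now let $u_n=f$ for all $n$,
where $|w_{(j,k)}(f)|=2^{-dj/p}$ for the dyadic cubes contained in $[0,1)^d$ and
all other coefficients vanish. There is a single class. Up to a fixed rescaling,
the profile is $f$ and its truncations are the $Q_Mf$. They converge in $Y$ but
not in $X$, since $S(f-Q_Mf)=1$ on $[0,1)^d$ for every $M$.

\medskip\noindent
{\bf A profile need not fit on the wavelet grid.}
Let $d=1$, let $\psi$ be the mother wavelet, and for any admissible $X$ set
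\[
u_n:=\sum_{m\geq1}2^{-m}T_{\lambda(m,n)}\psi,\qquad
\lambda(m,n):=\big(2n-m,\lfloor2^{2n-m}/3\rfloor\big).
\]
For $2n>m$ we have $\lambda(m+1,n)^{-1}\lambda(m,n)=(1,\beta_m)$, where
$\beta_m=0$ for odd $m$ and $\beta_m=1$ for even $m$. So there is again a single
class. However, no family $(j_m,k_m)_{m\geq1}$ in $\nabla$ has all these relative
positions. It would satisfy $k_m=2k_{m+1}+\beta_m$, hence
$3k_m+2=4(3k_{m+2}+2)$ for odd $m$, and the nonzero integer $3k_1+2$ would be
divisible by every power of $4$.

Step 3 of the proof in \cite{BCK} places all the terms of a profile at the
indices $\lambda(m,1)$, in order to apply Assumption 2 to their sum. The example
shows that this may alter their relative positions, whatever subsequence is
chosen, so that step needs a further argument. The question does not arise in
\S 2, because \eqref{fatou} does not depend on how $v^l_n$ is written as a sum.

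\section{Stability of the profiles}

We prove Theorem \ref{stability}, keeping the notation of \S 2 and the
normalization $K=1$. The constants $C$ depend only on $X$ and the wavelets.

\medskip\noindent
{\bf The Besov case.}
As in \cite{BCK}, only the disjointness of the sets $A_l(n)$ matters. Fix $n$ and
put $c_{l,j,k}:=|w_{(j,k)}(P_{A_l(n)}u_n)|$. For each $(j,k)$, at most one $l$
gives a nonzero value, and this value is $|w_{(j,k)}(u_n)|$. Since $\tau\geq a$
and $\tau\geq p$, Minkowski's inequality and \eqref{norms} give
\[
\big\|(\|v^l_n\|_X)_l\big\|_{\ell^\tau}
\leq C\|c\|_{\ell^\tau_l(\ell^a_j(\ell^p_k))}
\leq C\|c\|_{\ell^a_j(\ell^p_k(\ell^\tau_l))}\leq C\|u_n\|_X\leq C .
\]
By \eqref{fatou} we have $\|\phi^l\|_X\leq C_0\liminf_n\|v^l_n\|_X$, and Fatou's
lemma concludes the proof. \hfill$\Box$

\medskip\noindent
{\bf The Triebel-Lizorkin case.}
We estimate the interactions two at a time, as is customary for orthogonal
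profiles in $L^p$ (see \cite{Ge}). Fix $L$ and $M$, and for $l\leq L$ let
\[
F_{l,n}:=\big(S(T_{\lambda_l(n)}v^{l,M}_n)\big)^p
=\big(S(P_{A_l(n)\cap E_M(u_n)}u_n)\big)^p\leq(Su_n)^p .
\]
This function involves at most $M$ bounded coefficients, whose positions relative
to $\lambda_l(n)$ take finitely many values. Hence, for some $R$ independent of
$n$, it is bounded by $R\,2^{dj_l(n)}$ and vanishes outside the ball
$\{x:|2^{j_l(n)}x-k_l(n)|\leq R\}$. It follows that
\begin{equation}\label{interaction}
\lim_{n\to\infty}\int_{\R^d}\min\{F_{l,n},F_{l',n}\}=0,\qquad l\neq l' .
\end{equation}
Indeed, the smaller of the two heights times the smaller of the two volumes is
$O(2^{-d|j_l(n)-j_{l'}(n)|})$, which settles the case
$|j_l(n)-j_{l'}(n)|\to\infty$. Otherwise $j_l(n)-j_{l'}(n)$ is eventually
constant by Step 1, and the two balls are eventually disjoint by \eqref{ortho}.

At a given point, each $F_{l,n}$ equals its minimum with the largest one.
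Therefore
\[
\sum_{l\leq L}F_{l,n}\leq(Su_n)^p+\sum_{l<l'\leq L}\min\{F_{l,n},F_{l',n}\}.
\]
Let $\phi^{l,M}$ be the limit of the finite sum $v^{l,M}_n$ as $n\to\infty$, which
also holds in $X$. Integrating the last inequality, and using \eqref{norms} and
\eqref{interaction}, we obtain
\[
\sum_{l\leq L}\|\phi^{l,M}\|_X^p
=\lim_{n\to\infty}\sum_{l\leq L}\|T_{\lambda_l(n)}v^{l,M}_n\|_X^p
\leq C\limsup_{n\to\infty}\int_{\R^d}(Su_n)^p\leq C .
\]
By \eqref{trunc}, $\phi^{l,M}\to\phi^l$ in $Y$ as $M\to\infty$. So \eqref{fatou}
gives $\sum_{l\leq L}\|\phi^l\|_X^p\leq C$, and it remains to let $L\to\infty$.
\hfill$\Box$

\end{document}
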